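\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{\bf Almost-periodic response solutions for a quasi-linear Airy equation: polynomial decay and optimal weights}
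\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linearly stable almost-periodic response solutions for quasi-linear Hamiltonian perturbations of the Airy equation, when the forcing is small in an analytic norm of $\ell^p$ type with $p<1/2$. In particular the amplitude of the $i$-th basic frequency may decay like $i^{-\alpha}$, for any $\alpha>2$. The solutions are Lipschitz functions of the frequency, and for such families the exponent $1/2$ is sharp. As a consequence we determine which weights on the infinite dimensional torus can replace the weights $i^\eta$ of Corsi, Montalto and Procesi. We also show that analyticity cannot be replaced by smoothness.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how slowly the amplitudes of an almost-periodic force may decay, if a quasi-linear PDE is to respond with a solution having the same frequencies.

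For finitely many frequencies, response solutions of quasi-linear Airy equations were constructed by Baldi, Berti and Montalto \cite{BBM}. With infinitely many frequencies one usually imposes a spatial structure \cite{Po}: the $i$-th frequency receives a weight $w_i$, and the Fourier coefficient of index $\ell$ has to decay like $\exp(-S\sum_i w_i|\ell_i|)$. Corsi, Montalto and Procesi \cite{CMP}, building on the linear theory of \cite{MP}, obtained almost-periodic solutions of the quasi-linear Airy equation for $w_i=i^\eta$, $\eta>0$. We know of no improvement of this condition for a quasi-linear equation.

The same question has a longer history for full dimensional tori of the semi-linear Schr\"odinger equation. There the weight $i^{1/2}$ of Bourgain \cite{B} was lowered to $i^\eta$ in \cite{CLSY}, and to $(\log i)^\s$ with $\s>2$ by Cong \cite{C}; see \cite{CDZZ} for the latter weight in lattice models. All these conditions force the amplitudes to decay faster than any power of $i$. Polynomial decay, which is $w_i\sim\log i$, is the subject of a problem of Kuksin \cite[Problem 7.1]{K04}. Solutions of Sobolev regularity are known when the excited modes are sparse \cite{BMP}. On the other hand Tong and Li \cite{TL} found a potential satisfying Bourgain's Diophantine condition for which a torus with polynomial decay does not persist. Further recent work removes the external parameters or allows one derivative in the nonlinearity \cite{BP,WY1,WY2}.

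Here we reach polynomial decay in the forced quasi-linear problem, and we find the critical power. We study
\begin{equation}\label{airy}
\del_tu+\del_x^3u+Q_G(u)+f(\om t,x)=0,\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
where $f$ has zero average in $x$ and the Hamiltonian nonlinearity is
\begin{equation}\label{QG}
Q_G(u):=\del_x^2\big[(\del_{z_1}G)(\f,x,u,u_x)\big]-\del_x\big[(\del_{z_0}G)(\f,x,u,u_x)\big],\qquad \f=\om t,
\end{equation}
for a real density
\[
G(\f,x,z)=\sum_{\nu\in\N_0^2,\ |\nu|\ge2}G_\nu(\f,x)\,z_0^{\nu_0}z_1^{\nu_1},\qquad \f\in\T^\infty:=\T^\N .
\]
The equation of \cite{CMP} corresponds to a cubic $G$ with constant coefficients. The frequency $\om$ ranges in $[1,2]^\N$, which carries the product Lebesgue measure $\PP$ and the distance $|\cdot|_\infty$. A \emph{response solution} is a function $u(\om t,x)$, where $u(\f,x)$ solves
\begin{equation}\label{hull}
\om\cdot\del_\f u+\del_x^3u+Q_G(u)+f=0\qquad\text{on }\T^\infty\times\T .
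\end{equation}

Let $\Z^\infty_*$ be the set of finitely supported integer sequences. We fix arbitrary weights $w_i\ge1$, and write $|\ell|_w:=\sum_iw_i|\ell_i|$ and $\|\ell\|_1:=\sum_i|\ell_i|$. The choice $w\equiv1$ is allowed.

\begin{defi}
For $s>0$, $0<p\le1$ and $g=\sum_{\ell\in\Z^\infty_*,\,j\in\Z}g_j(\ell)e^{\ii(\ell\cdot\f+jx)}$ we set
\[
|g|_{s,p}:=\Big(\sum_{\ell,j}\big(e^{s(|\ell|_w+|j|)}|g_j(\ell)|\big)^p\Big)^{1/p}.
\]
The space $\cH_{s,p}$ consists of the real functions with zero $x$-average for which this quantity is finite.
\end{defi}

The spaces of \cite{CMP} are those with $p=1$ and $w_i=i^\eta$. Our main result asks nothing of the weights.

\begin{thm}[Main Theorem]\label{main}
Let $0<p<1/2$, $0<\bar s<S$, $M\ge1$ and $0<\gamma<1$. There are $\e_*,C_*>0$, depending only on these numbers, with the following property. Assume that $f\in\cH_{S,p}$ and
\[
|f|_{S,p}\le\e_*,\qquad |G_\nu|_{S,p}\le\e_*\ \text{ for }|\nu|=2,\qquad |G_\nu|_{S,p}\le M^{|\nu|}\ \text{ for }|\nu|\ge3 .
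\]
Then there are a Borel set $\cO\subseteq[1,2]^\N$ with $\PP(\cO)\ge1-\gamma$ and solutions $u(\om)\in\cH_{\bar s,p}$ of \eqref{hull}, $\om\in\cO$, such that
\begin{equation}\label{bounds}
|u(\om)|_{\bar s,p}\le C_*|f|_{S,p},\qquad |u(\om)-u(\om')|_{\bar s,p}\le C_*|f|_{S,p}\,|\om-\om'|_\infty .
\end{equation}
They are linearly stable: the zero average solutions $h$ of the linearized equation satisfy $\sup_t\|h(t)\|_{H^k}\le C_k\|h(0)\|_{H^k}$ for every $k\ge0$.
\end{thm}

For instance, taking $w\equiv1$, the theorem applies to
\begin{equation}\label{example}
f(\om t,x)=\e\sum_{i\ge1}i^{-\alpha}\cos(\om_it+x),\qquad\alpha>2,
\end{equation}
when $\e$ is small. The next result shows that for $1<\alpha\le2$ the same forcing admits no family satisfying \eqref{bounds}. Hence Theorem \ref{main} is false for every $p>1/2$.

\begin{thm}\label{sharp}
Let $0<\bar s<S$, and let $G$ have no quadratic part and satisfy $|G_\nu|_{S,1}\le M^{|\nu|}$. Let
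\[
f=\sum_i\mathtt a_i\cos(\f_i+x)\in\cH_{S,1},\qquad \mathtt a_i\ge0,\qquad \sum_i(\mathtt a_ie^{\bar sw_i})^{1/2}=\infty .
\]
Given $L,\mu>0$, for all sufficiently small $\e>0$ equation \eqref{hull} with forcing $\e f$ has no family of solutions which is defined on a set of measure at least $\mu$ and satisfies $|u(\om)|_{\bar s,1}\le L\e$ and $|u(\om)-u(\om')|_{\bar s,1}\le L\e|\om-\om'|_\infty$.
\end{thm}

Together, the two theorems identify the admissible weights in the $\ell^1$ setting of \cite{CMP}. Put
\[
\s_*(w):=\inf\Big\{\s>0:\ \sum_ie^{-\s w_i}<\infty\Big\}\in[0,\infty].
\]
For nondecreasing weights this equals $\limsup_i(\log i)/w_i$.

\begin{coro}\label{weights}
If $S-\bar s>\s_*(w)$, then Theorem \ref{main} holds with $p=1$, with constants depending also on $w$. If $\sum_ie^{-(S-\bar s)w_i}=\infty$, then it fails with $p=1$, for every $G$ as in Theorem \ref{sharp}. In particular:
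\begin{enumerate}
\item for nondecreasing weights, it holds for all $0<\bar s<S$ if and only if $w_i/\log i\to\infty$;
\item for $w_i=1+\log i$, it holds if and only if $S-\bar s>1$.
\end{enumerate}
\end{coro}

The case $w_i=i^\eta$ gives back the existence theorem of \cite{CMP}. The weights $1+(\log i)^\s$ are covered for all $\s>1$, with an arbitrarily small loss of analyticity.

In \cite{CMP} it is pointed out that no Sobolev scale suitable for a Nash--Moser scheme was available in the almost-periodic case. For equations with time dependent coefficients there is a real obstruction: the finite regularity theory of \cite{BBM} has no analogue, even for a linear equation with a periodic force.

\begin{thm}\label{smooth}
Let $a(\f)=\sum_{i\ge2}\mathtt a_i\cos\f_i$, with all $\mathtt a_i>0$ and $\sum\mathtt a_i\le1$. There is a real $f\in C^\infty(\T^2)$ with zero $x$-average such that, for almost every $\om$, the equation
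\[
\om\cdot\del_\f u+\del_x^3u+a(\f)u_x+f(\f_1,x)=0
\]
has no solution in $L^2(\T^\infty\times\T)$.
\end{thm}

This is \eqref{hull} with $G=-az_0^2/2$. The $\mathtt a_i$ may be as small and as rapidly decreasing as one likes, and $f$ may be multiplied by any nonzero constant.

\begin{rmk}
The optimality statements above concern families satisfying \eqref{bounds}. These are the families that KAM schemes produce; the estimates of \cite{CMP}, too, are in Lipschitz norms. We do not decide the endpoint $p=1/2$, nor whether solutions without a Lipschitz bound exist for $1/2\le p<1$. For $p=1$ and $w\equiv1$ even bare existence fails. Indeed, take $G=0$ and $f$ as in Theorem \ref{sharp} with $\mathtt a_i=1/(i\log^2(i+1))$. A solution in $\cH_{\bar s,1}$ requires $\sum\mathtt a_i/(\om_i-1)<\infty$, which has probability zero by the three series theorem. We make no claim about the autonomous problem of \cite{K04}.
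\end{rmk}

The proof of Theorem \ref{main} uses no Diophantine condition. At each step the frequency is known up to a cube of side $r$, and we pass to a random subcube of side $r_+$. Fourier modes which are resonant on the subcube cause no excision of parameters; they simply stay in the error. A given mode is resonant with probability about $r_+/r$, and the $p$-th power of the norm is additive over the modes. Thus, on most subcubes, what stays is smaller than the old error by a factor of about $(r_+/r)^{1/p}$. The modes are never counted, and this is why the weights play no role.

Exponents smaller than one are the basis of the fractional moment method of Aizenman and Molchanov \cite{AM}, and fractional moments are used in \cite{TL} to estimate a single normal form step. The changes of variables which handle the quasi-linear terms are those of \cite{BBM}. The idea of applying them to the whole nonlinear equation at every step comes from \cite{CFP,CMP}. The gain of two derivatives in the homological equation goes back to Kuksin \cite{K98}.

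Section \ref{setting} introduces the norms. In Section \ref{scheme} we deduce Theorem \ref{main} from a single iterative step, which is carried out in Section \ref{proofstep}. The other results are proved in Sections \ref{proofsharp} and \ref{proofsmooth}. The Appendix contains the elementary properties of the norms.

\section{Functional setting}\label{setting}

Until the end of Section \ref{proofstep} the exponent $p<1/2$ is fixed. A dot denotes the derivative $\om\cdot\del_\f$. We write $\avg g_x$ for the average in $x$, and $\avg g$ for the average in $(\f,x)$.

\medskip\noindent{\bf Cubes and boxes.}
Let $r\le1/2$ be a power of $2$. For $\om\in[1,2)^\N$ put $[\om]_r:=(r\lfloor\om_i/r\rfloor)_{i}$. The \emph{$r$-cube} of $\om$ is $[\om]_r+[0,r)^\N$, and the associated \emph{box} is
\[
B_r(\om):=[\om]_r+[-2r,2r]^\N\subseteq[0,3]^\N .
\]
The box contains the $\ell^\infty$ ball of radius $r$ around $\om$ and lies in the one of radius $3r$. Moreover $B_{r_+}(\om)\subseteq B_r(\om)$ if $r_+<r$. Under $\PP$ the variables $[\om]_r$ and $\om-[\om]_r$ are independent, and the second is uniform on $[0,r)^\N$.

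\medskip\noindent{\bf Parameter dependence.}
Scalar functions on a box $B$ are always assumed continuous in the product topology. We use the submultiplicative norm
\[
|g|^{B,r}:=\sup_B|g|+r\,\mathrm{lip}_B(g),
\]
where the Lipschitz constant refers to $|\cdot|_\infty$. For a series $g=\sum g_{j,\nu}(\ell)e^{\ii(\ell\cdot\f+jx)}z^\nu$ whose coefficients are functions of $\om\in B$ we set
\begin{equation}\label{norm}
\|g\|_s=\|g\|_s^{B,r}:=\Big(\sum_{\ell,j,\nu}\big(e^{s(|\ell|_w+|j|+|\nu|)}|g_{j,\nu}(\ell)|^{B,r}\big)^p\Big)^{1/p}.
\end{equation}
Functions of $(\f,x)$, or of $\f$ alone, are special cases. It is essential that the supremum over $B$ is taken \emph{inside} the sum. We call \eqref{norm} a norm, although the triangle inequality holds for its $p$-th power; $\|g-h\|_s^p$ is a complete metric. The norm does not increase when $B$, $r$ or $s$ is decreased.

\medskip\noindent{\bf Linear operators.}
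An \emph{operator} is a matrix $P_{jk}(\f)=\sum_\ell P_{jk}(\ell)e^{\ii\ell\cdot\f}$, $j,k\ne0$, acting on functions with zero $x$-average. It is \emph{real} if it preserves real functions. We put $\avg P:=\mathrm{diag}_j\,P_{jj}(\ell=0)$, and
\[
W(j,k):=\begin{cases}1,&j=k,\\ \max(|j|,|k|),&j\ne k,\end{cases}
\]
\[
\|P\|_{s,\pm}:=\Big(\sum_{\ell,d}\ \sup_{j-k=d}\big(e^{s(|\ell|_w+|d|)}W(j,k)^{\pm1}|P_{jk}(\ell)|^{B,r}\big)^p\Big)^{1/p}.
\]
For both signs the diagonal part is bounded. The off-diagonal part has order $-1$ for the sign $+$, and order $1$ for the sign $-$. The first class is an algebra and the second is a bimodule over it, see Lemma \ref{operators}.

\section{The iterative scheme}\label{scheme}

We improve at the same time an approximate solution and an approximate diagonalization of the linearized operator. The data needed for this are collected in the following definition.

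\begin{defi}\label{state}
A \emph{state} $\Sigma$ on a box $B$ consists of the following real objects, depending on $\om\in B$:
\begin{itemize}
\item numbers $m,\la$, and functions $a,b,c,f$ of $(\f,x)$ with $\avg c_x=\avg f_x=0$;
\item an operator $\Phi$, and a $\f$-independent operator $Z=\ii\,\mathrm{diag}_j(Z_j)$, where $Z_{-j}=-\overline{Z_j}\in\mathbb C$;
\item a density $K(\f,x,z)$ containing only monomials of degree at least $3$ in $z$.
\end{itemize}
We associate with it $A:=m\del_x^3+\la\del_x+\del_x\circ c$, $D:=m\del_x^3+\la\del_x+Z$, and
\begin{align}
F(v)&:=\dot v+Av+\del_x^2(av_x)+\del_x(bv)+Q_K(v)+f,\label{F}\\
P&:=\dot\Phi+A\Phi-\Phi D=\dot\Phi+m[\del_x^3,\Phi]+\la[\del_x,\Phi]+(\del_x\circ c)\Phi-\Phi Z.\label{P}
\end{align}
The \emph{size} of $\Sigma$ at $(B,r,s)$ is the largest of
\begin{equation}\label{size}
|m-1|^{B,1},\quad|\la|^{B,1},\quad\sup_j|Z_j|^{B,1},\quad\|c\|_s,\quad\|\Phi-\Id\|_{s,+},\quad\|K\|_s .
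\end{equation}
We say that $\Sigma$ has \emph{error at most $\de$} at $(B,r,s)$ if
\[
\|a\|_s,\ \|b\|_s,\ \|P\|_{s,-}\le\de,\qquad\|f\|_s\le\de^2 .
\]
\end{defi}

Quadratic densities can always be absorbed in $a$ and $b$, because
\begin{equation}\label{quadratic}
H=\sum_{|\nu|=2}H_\nu z^\nu\quad\Longrightarrow\quad Q_H(v)=\del_x^2(2H_{02}v_x)+\del_x\big((\del_xH_{11}-2H_{20})v\big).
\end{equation}

Choose $0<\kappa\le1$ with $2+3\kappa\le1/p$. This is the only use of the assumption $p<1/2$. Let $\theta:=\kappa/12$, let $k_0\ge1/\theta$ be an integer, and let $C_0$ be the constant of Proposition \ref{step} below. We define
\begin{equation}\label{constants}
\begin{gathered}
k_{n+1}:=\lceil(1+\theta)k_n\rceil,\qquad r_n:=2^{-k_n},\qquad\de_n:=r_n^{1+\kappa},\qquad\tau_n:=\de_n/r_{n+1},\\
\s_n:=\frac1{\log(1/r_{n+1})},\qquad\Lambda_n:=C_0\s_n^{-C_0},\qquad s_0:=\frac{S+\bar s}2,\qquad s_{n+1}:=s_n-C_0\s_n .
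\end{gathered}
\end{equation}
Then
\begin{equation}\label{ratios}
r_n^{2\theta}\le r_{n+1}/r_n\le r_n^\theta,\qquad\tau_n\le r_n^{10\theta}\le(r_{n+1}/r_n)^5 .
\end{equation}
The $k_n$ grow geometrically, while $\Lambda_n$ is bounded by a power of $k_n$. We can therefore fix $k_0$ so large that
\begin{equation}\label{choice}
r_0<\bar s,\quad 4\sum_n\s_n\le\gamma,\quad2C_0\sum_n\s_n\le s_0-\bar s,\quad2\Lambda_nr_n^{\theta\kappa}\le1,\quad\sum_n(\Lambda_n\tau_n/\s_n)^p\ll1,
\end{equation}
where $\ll1$ means smaller than a suitable constant depending on $p$ and $\bar s$.

\begin{prop}\label{iter}
If $\e_*$ is small enough, there are Borel sets $[1,2)^\N=\cO^{(0)}\supseteq\cO^{(1)}\supseteq\dots$ and, on each box $B_{r_n}(\om)$ with $\om\in\cO^{(n)}$, a state $\Sigma_n$, such that the following hold.
\begin{enumerate}
\item $\cO^{(n)}$ is a union of $r_n$-cubes, and $\PP(\cO^{(n)}\setminus\cO^{(n+1)})\le4\s_n$.
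\item At $(B_{r_n}(\om),r_n,s_n)$ the state $\Sigma_n$ has error at most $\de_n$. The $p$-th power of its size is at most $200^{-p}+\sum_{l<n}(\Lambda_l\tau_l)^p\le100^{-p}$.
\item The equation $F_0=0$ is a rescaling of \eqref{hull}, and $\Sigma_{n+1}$ is obtained from $\Sigma_n$ by Proposition \ref{step}. In particular the value of $\Sigma_n$ at a point does not depend on the box containing it.
\end{enumerate}
\end{prop}

\begin{rmk}
The exponent $1/2$ can be read off as follows. The part of the forcing that is still resonant at scale $r$ has size about $r^{1/p}$. It produces a correction of size $r^{1/p-1}$, whose Lipschitz constant in $\om$ is $r^{1/p-2}$. The latter has to be small, since the eigenvalues must move more slowly than $\om$. To come close to this bound we let the scales decrease slowly, by taking $\theta$ small.
\end{rmk}

\subsection{The initial step}

Put $\mu:=|f|_{S,p}/\de_0^2$ and $u=\mu v$. By \eqref{quadratic}, $u$ solves \eqref{hull} as soon as $F_0(v)=0$, where $\Sigma_0$ is the $\om$-independent state
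\[
m_0=1,\quad\la_0=0,\quad c_0=0,\quad\Phi_0=\Id,\quad Z=0,
\]
\[
a_0=2G_{02},\quad b_0=\del_xG_{11}-2G_{20},\quad f_0=f/\mu,\quad K_0=\sum_{|\nu|\ge3}\mu^{|\nu|-2}G_\nu z^\nu .
\]
If $f=0$ we take $f_0=0$. We have $P_0=0$ and $\|f_0\|_{s_0}\le\de_0^2$. For $\e_*$ small we also have $\|a_0\|_{s_0},\|b_0\|_{s_0}\le\de_0$ and $\|K_0\|_{s_0}\le1/200$. This proves the case $n=0$.

\subsection{The inductive step}

The next statement is proved in Section \ref{proofstep}.

\begin{prop}\label{step}
There is $C_0=C_0(p,S)\ge1$ with the following property. Let $r_+<r\le1/2$ be powers of $2$, and let $\mathtt C$ be an $r$-cube with box $B$. Let $\Sigma$ have size at most $1/100$ and error at most $\de$ at $(B,r,s)$, where $s\le S$. Put
\[
\s:=1/\log(1/r_+),\qquad\Lambda:=C_0\s^{-C_0},\qquad\tau:=\de/r_+,\qquad s_+:=s-C_0\s,
\]
and assume $s_+>0$ and $\Lambda\tau\le1$. Then there exist, on the whole of $B$, a state $\Sigma_+$ and real functions $\beta(\f)$, $\xi(\f,x)$, $h(\f,x)$, with $\avg h_x=0$, such that the following hold.
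\begin{enumerate}
\item[(a)] One has $F_+(v)=\rho\,TF\big(T^{-1}(h+v)\big)$, where $\rho:=1+\dot\beta$ and
\begin{equation}\label{T}
(Tv)(\f,x):=(1+\xi_x)\,v(\f+\om\beta,x+\xi).
\end{equation}
The values of all these objects at $\om$ are computed from $\om$ and $\Sigma(\om)$ by algebraic operations, continuous functions and limits, in a way that does not depend on $B$.
\item[(b)] At $(B,r_+,s_+)$ one has $\|h\|_{s_+}\le\Lambda\de\tau$ and $\|\beta\|_{s_+},\|\xi\|_{s_+}\le\Lambda\tau$. Each of $m,\la,Z,c,\Phi,K$ changes by at most $\Lambda\tau$ in the norm used for it in \eqref{size}. For $C_0\s\le t\le s$,
\[
\|T^{-1}g-g\|_{t-C_0\s},\ \|T^{-1}(g/\rho)-g\|_{t-C_0\s}\le\Lambda\tau\|g\|_t ,
\]
and this remains true if, in the norms, $B$ and $r_+$ are decreased.
\item[(c)] For all $\om\in\mathtt C$ outside a set of relative measure at most $4\s$, one has at $(B_{r_+}(\om),r_+,s_+)$
\[
\|a_+\|_{s_+},\ \|b_+\|_{s_+},\ \|P_+\|_{s_+,-}\le\vartheta\de,\qquad\|f_+\|_{s_+}\le\vartheta\de^2,\qquad\vartheta:=\Lambda\big((r_+/r)^{1/p}+\tau\big).
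\]
\end{enumerate}
Here relative measure means the product of the uniform probabilities on the sides of $\mathtt C$.
\end{prop}

Assume that $\cO^{(n)}$ and $\Sigma_n$ have been constructed. We apply Proposition \ref{step}, with $r_+=r_{n+1}$, to every $r_n$-cube of $\cO^{(n)}$. The bound on the size of $\Sigma_{n+1}:=\Sigma_+$ follows from (b). Let $\cO^{(n+1)}$ be the set of those $\om\in\cO^{(n)}$ for which $\Sigma_{n+1}$ has error at most $\de_{n+1}$ at $(B_{r_{n+1}}(\om),r_{n+1},s_{n+1})$. It is a union of $r_{n+1}$-cubes.

This set is Borel. Indeed, fix $y\in[-2,2]^\N$. By (a), the Fourier coefficients of $\Sigma_{n+1}$ and $P_{n+1}$ at the point $[\om]_{r_{n+1}}+r_{n+1}y$ are Borel functions of $\om\in\cO^{(n)}$. By continuity in the product topology, their suprema and Lipschitz constants on the box can be computed using only the countably many finitely supported rational $y$.

By \eqref{ratios} and \eqref{choice},
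\[
\vartheta\le2\Lambda_n(r_{n+1}/r_n)^{2+3\kappa}\le(r_{n+1}/r_n)^{2+2\kappa}=(\de_{n+1}/\de_n)^2 .
\]
Hence (c) shows that each $r_n$-cube of $\cO^{(n)}$ loses relative measure at most $4\s_n$. Fubini's theorem gives item 1, and Proposition \ref{iter} is proved. \qed

\subsection{Convergence}

Let $\cO:=\bigcap_n\cO^{(n)}$, so that $\PP(\cO)\ge1-\gamma$. Denote by $T_n,\rho_n,h_n,\beta_n,\xi_n$ the objects which lead from $\Sigma_n$ to $\Sigma_{n+1}$, and set
\[
U_n:=T_0^{-1}\cdots T_{n-1}^{-1},\qquad V_n:=T_0^{-1}\rho_0^{-1}\cdots T_{n-1}^{-1}\rho_{n-1}^{-1},\qquad v_n:=\sum_{l<n}U_{l+1}h_l .
\]
By (b) and \eqref{choice}, $U_n$ and $V_n$ map width $s_n$ to width $\bar s$ with norm at most $\prod_l(1+(\Lambda_l\tau_l)^p)^{1/p}\le2$. Therefore, for $\om\in\cO$,
\begin{equation}\label{increment}
\|v_{n+1}-v_n\|_{\bar s}^{B_{r_n}(\om),\,r_{n+1}}\le2\Lambda_n\de_n\tau_n=2\Lambda_n\tau_n^2r_{n+1}\le\tau_nr_{n+1}.
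\end{equation}
Thus $v_n(\om)$ converges in $\cH_{\bar s,p}$ to a function $v_\infty(\om)$ of norm at most $r_0$. The same bound holds for the analogous sums started at any later step. Hence these sums and their $x$-derivatives have modulus less than $1$, so they lie in the domain of all the densities $K_n$. Iterating (a) we find, for small $v$,
\begin{equation}\label{conj}
F_0(v_n+U_nv)=V_nF_n(v).
\end{equation}
In particular $|F_0(v_n)|_{\bar s,p}\le2\de_n^2$, and so $F_0(v_\infty)=0$.

Now let $\om,\om'\in\cO$, $d:=|\om-\om'|_\infty$ and $g_n:=v_{n+1}-v_n$. If $d\le r_{n+1}$, then $\om'\in B_{r_n}(\om)$, and we use item 3 of Proposition \ref{iter} and the Lipschitz part of \eqref{increment}. If $d>r_{n+1}$, we use the supremum part at both points. In either case
\[
|g_n(\om)-g_n(\om')|_{\bar s,p}^p\le2(\tau_nd)^p .
\]
Summing over $n$ gives $|v_\infty(\om)-v_\infty(\om')|_{\bar s,p}\le d$. Hence $u:=\mu v_\infty$ satisfies \eqref{bounds} with $C_*=\de_0^{-2}$.

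\subsection{Linear stability}

Fix $\om\in\cO$. The map $U_n^{-1}$ has the form \eqref{T}, with parameters $\zeta^{(n)}=(\beta^{(n)},\xi^{(n)})$ given by
\[
\zeta^{(0)}=0,\qquad\zeta^{(n+1)}=(\beta_n,\xi_n)+\zeta^{(n)}(\f+\om\beta_n,x+\xi_n).
\]
The chain rule gives $V_n^{-1}=(1+\dot\beta^{(n)})U_n^{-1}$. By Lemma \ref{subst} and \eqref{choice}, $\zeta^{(n)}$ converges at width $\bar s$ to a small limit $(\beta,\xi)$. By (b), the coefficients of $A_n,D_n,\Phi_n$ converge too, and the limits satisfy $\dot\Phi+A\Phi=\Phi D$.

Differentiating \eqref{conj} at $v=0$ gives $F_n'(0)=(1+\dot\beta^{(n)})U_n^{-1}F_0'(v_n)U_n$. This is an identity between the coefficients of two differential operators, and it passes to the limit. So $h$ solves the linearized equation if and only if
\[
v(t,x):=(1+\xi_x(\om t,x))\,h\big(t+\beta(\om t),x+\xi(\om t,x)\big)
\]
solves $\del_tv+A(\om t)v=0$. The substitution $v=\Phi(\om t)y$ turns the latter into $\del_ty+Dy=0$, with $D=\ii\,\mathrm{diag}(\Omega_j)$. The map $t\mapsto t+\beta(\om t)$ is a diffeomorphism of $\R$. The maps acting in $x$ and their inverses are bounded on the zero average functions of $H^k(\T)$, uniformly in $t$.

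It remains to see that $\Omega_j$ is real. Since $A$ is $\del_x$ composed with a symmetric operator, $\int\bar v\,\del_x^{-1}v\,dx$ is conserved. On the solution $v=e^{-\ii\Omega_jt}\Phi(\om t)e^{\ii jx}$ its modulus is
\[
2\pi e^{2t\,\mathrm{Im}\,\Omega_j}\Big|\sum_k|\Phi_{kj}(\om t)|^2/k\Big| .
\]
We have $|\Phi_{jj}-1|\le1/100$ and $\sum_{k\ne j}|\Phi_{kj}|\le1/(100|j|)$, so the last factor stays between $1/(2|j|)$ and $2/|j|$. Therefore $\mathrm{Im}\,\Omega_j=0$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{step}}\label{proofstep}

Unless stated otherwise, norms in this section are taken on the large box $B$ with the small weight $r_+$. Constants $C$ depend only on $p$ and $S$. We write
\[
g=O(\eta)\quad\text{if}\quad\|g\|_{s-C\s}\le C\s^{-C}\eta,
\]
and we use $O_\pm(\eta)$ in the same way for operators. The lemmata of the Appendix are applied a bounded number of times. Their smallness hypotheses always concern quantities that are $O(\tau)$, so they follow from $\Lambda\tau\le1$ when $C_0$ is large. Note that $\de\le\tau$.

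\subsection{The small divisors}

Let $\Omega_j:=-mj^3+\la j+Z_j$ for $j\ne0$, so that $D=\ii\,\mathrm{diag}(\Omega_j)$, and let $\Omega_0:=0$. For $j,k\in\Z$ set
\[
\Delta_{\ell jk}:=\om\cdot\ell+\Omega_j-\Omega_k,\qquad N:=\frac1{p\s^2}.
\]
Since the size of $\Sigma$ is at most $1/100$, for $j\ne k$ we have
\begin{equation}\label{gaps}
|\Omega_j-\Omega_k+j^3-k^3|^{B,1}\le\tfrac1{25}|j^3-k^3|,\qquad|j^3-k^3|\ge\tfrac34W(j,k)^2 .
\end{equation}
Call a pair $(j,k)$ \emph{near} to $\ell$ if $|j^3-k^3|<8\|\ell\|_1$. Let $0<|\ell|_w\le N$. By \eqref{gaps}, near pairs satisfy
\begin{equation}\label{near}
W(j,k)^2\le11N,\qquad\mathrm{lip}(\Omega_j-\Omega_k)\le\tfrac13\|\ell\|_1,\qquad\mathrm{lip}\,\Delta_{\ell jk}\le2N .
\end{equation}
All pairs with $j=k$ give the same divisor, so the near pairs give at most $CN$ different functions $\Delta_{\ell jk}$. Let $d_\ell(\om)$ be the smallest of their moduli, and put
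\[
\chi_\ell:=\min\big\{1,\max\{0,d_\ell/r_+-1\}\big\}.
\]
We complete the definition by $\chi_0:=1$, and $\chi_\ell:=0$ for $|\ell|_w>N$. Then
\[
|\chi_\ell|^{B,r_+},\ |1-\chi_\ell|^{B,r_+}\le1+2N .
\]
Let $\Pi$ multiply the $\ell$-th Fourier coefficient of a function, or of an operator, by $\chi_\ell$, and let $R:=\Id-\Pi$. Both maps preserve the classes $O(\eta)$ and $O_\pm(\eta)$. They also preserve reality, because $\Delta_{-\ell,-j,-k}=-\overline{\Delta_{\ell jk}}$ and hence $\chi_{-\ell}=\chi_\ell$.

\begin{lemma}[Homological equations]\label{homological}
For real data, the following equations have real solutions on the whole of $B$.
\begin{enumerate}
\item[(i)] If $g=g(\f)=O(\eta)$, then $\dot y=\Pi g-\avg g$ has a solution $y(\f)=O(\eta/r_+)$.
\item[(ii)] If $g=O(\eta)$ and $\avg g_x=0$, then $\dot y+Dy=\Pi g$ has a solution $y=O(\eta/r_+)$ with $\avg y_x=0$.
\item[(iii)] If $g=O_-(\eta)$ is an operator, then $\dot Y+[D,Y]=\Pi g-\avg g$ has a solution $Y=O_+(\eta/r_+)$.
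\end{enumerate}
\end{lemma}

\begin{proof}
We multiply the Fourier coefficients of $g$ by $\chi_\ell/(\ii\Delta_{\ell jk})$, with $j=k=0$ in (i) and $k=0$ in (ii). The multiplier is taken to be zero where $\chi_\ell=0$, and also when $\ell=0$ and $j=k$. It suffices to show that in the remaining cases
\begin{equation}\label{multiplier}
|\chi_\ell/\Delta_{\ell jk}|^{B,r_+}\le CN^3r_+^{-1}W(j,k)^{-2}.
\end{equation}
If the pair is not near, then $j\ne k$ and $|\om\cdot\ell|\le\frac38|j^3-k^3|$. By \eqref{gaps} we get $|\Delta_{\ell jk}|\ge\frac12|j^3-k^3|$ and $\mathrm{lip}\,\Delta_{\ell jk}\le|j^3-k^3|$. Hence $|1/\Delta_{\ell jk}|^{B,r_+}\le8W(j,k)^{-2}$.

If the pair is near, then $\chi_\ell/\Delta_{\ell jk}=\chi_\ell\,\psi(\Delta_{\ell jk})$, where $\psi(\zeta):=\bar\zeta/\max(|\zeta|,r_+)^2$. The function $\psi$ is bounded by $r_+^{-1}$ and has Lipschitz constant $r_+^{-2}$. So \eqref{multiplier} follows from \eqref{near}.
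\end{proof}

The next lemma takes the place of the Diophantine condition.

\begin{lemma}[The resonant part]\label{resonant}
Let $g$ be a function defined on $B$, and let $t\ge\s$. For all $\om\in\mathtt C$ outside a set of relative measure at most $\s$,
\[
\|Rg\|_{t-\s}^{B_{r_+}(\om),\,r_+}\le C\s^{-C}(r_+/r)^{1/p}\,\|g\|_t^{B,r_+}.
\]
The same holds for operators, in the norms $\|\cdot\|_{t,-}$.
\end{lemma}

\begin{proof}
Let $0<|\ell|_w\le N$. If $1-\chi_\ell$ does not vanish identically on $B_{r_+}(\om)$, then $d_\ell<2r_+$ at a point within distance $3r_+$ of $\om$. By \eqref{near}, $\om$ then belongs to
\[
E_\ell:=\{\om\in\mathtt C:\ d_\ell(\om)\le8Nr_+\}.
\]

We estimate the relative measure of $E_\ell$. Fix a near pair and let $\mathtt v:=(\mathrm{sign}\,\ell_i)_i$. By \eqref{near}, $\mathrm{Re}\,\Delta_{\ell jk}$ increases in the direction $\mathtt v$ at a rate at least $\frac23\|\ell\|_1$. So on each line with this direction the condition $|\Delta_{\ell jk}|\le\eta$ confines the parameter to an interval of length $3\eta/\|\ell\|_1$. Freeze the coordinates outside the support of $\ell$. What remains is a cube of dimension $d\le\|\ell\|_1$, and each line enters it through one of $d$ faces. The parametrization by the entry point and the line parameter has Jacobian $1$. Hence $\{|\Delta_{\ell jk}|\le\eta\}$ has relative measure at most
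\[
r^{-d}\cdot d\,r^{d-1}\cdot3\eta/\|\ell\|_1\le3\eta/r .
\]
Summing over the near pairs, $E_\ell$ has relative measure at most $CN^2r_+/r$, uniformly in $\ell$.

Write $(\|g\|_t^{B,r_+})^p=\sum_\ell\mathtt g_\ell$, where $\mathtt g_\ell$ is the contribution of the index $\ell$. These numbers do not depend on $\om\in\mathtt C$. We have
\[
\big(\|Rg\|_{t-\s}^{B_{r_+}(\om),r_+}\big)^p\le(1+2N)^p\sum_{0<|\ell|_w\le N}\mathbf 1_{E_\ell}(\om)\,\mathtt g_\ell+e^{-p\s N}\sum_\ell\mathtt g_\ell .
\]
Since $e^{-p\s N}=r_+$, the mean of the right hand side over $\mathtt C$ is at most $CN^3(r_+/r)\sum_\ell\mathtt g_\ell$. Markov's inequality gives the claim. The argument for operators is identical.
\end{proof}

\subsection{Removing the space dependence of the leading coefficient}

Set
\[
g_1:=\avg a_x,\qquad\alpha:=\frac1{3m}\del_x^{-1}(a-g_1)=O(\de),\qquad J:=1+\alpha_x,
\]
and let $\cS_1u:=u(\f,x+\alpha)$ and $T_1:=J\cS_1$. Then $T_1\del_x=\del_x\cS_1$, and $T_1$ preserves $x$-averages.

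We can write $F(u)=\dot u+Q_H(u)+f$, where
\[
H:=\tfrac12(m+a)z_1^2-\tfrac12(\la+c+b)z_0^2+K .
\]
Recall that $Q_H$ is $-\del_x$ applied to the $L^2$ gradient of $\int H(\f,x,u,u_x)\,dx$. If $v=T_1u$, a change of variable in the integral shows that $\int H(\f,x,u,u_x)\,dx=\int H^\alpha(\f,x,v,v_x)\,dx$, with
\[
H^\alpha:=J\,H\big(\f,\ x+\alpha,\ J^{-1}z_0,\ J^{-2}z_1-\alpha_{xx}J^{-3}z_0\big).
\]
Since $\int gh\,dx=\int(\cS_1g)(T_1h)\,dx$, the new gradient is $\cS_1$ applied to the old one. Hence $T_1Q_H(u)=Q_{H^\alpha}(v)$. The chain rule gives $T_1\dot u=\dot v-\del_x(\dot\alpha J^{-1}v)$. Therefore
\[
F_1(v):=T_1F(T_1^{-1}v)=\dot v+Q_{H^\alpha}(v)-\del_x(\dot\alpha J^{-1}v)+T_1f .
\]
The map $H\mapsto H^\alpha$ preserves the degree in $z$, and $H^\alpha-H=O(\de)$ by Lemma \ref{subst}. The coefficient of $z_1^2/2$ in $H^\alpha$ is
\[
J^{-3}(m+\cS_1a)=m+a-3m\alpha_x+O(\de^2)=m+g_1+O(\de^2).
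\]
By \eqref{quadratic}, $F_1$ has the form \eqref{F}, with the same $A$ and with
\begin{equation}\label{first}
a_1=g_1+O(\de^2),\qquad b_1=O(\de),\qquad K_1=K+O(\de),\qquad f_1=O(\de^2).
\end{equation}
In this section the indices $1,2$ label intermediate stages of a single step.

\subsection{Reparametrization of time and translation of space}

By Lemma \ref{homological}(i) we find first $\beta(\f)$ and then $q(\f)$ such that, with $\rho:=1+\dot\beta$,
\[
m\dot\beta=\avg{g_1}-\Pi g_1,\qquad g_2:=\la\dot\beta+\rho\,\avg{b_1}_x(\f+\om\beta),\qquad\dot q=\Pi g_2-\avg{g_2}.
\]
These equations show that
\begin{equation}\label{betaq}
\beta,\ q=O(\tau),\qquad\text{whereas}\qquad\dot\beta,\ \dot q,\ g_2=O(\de).
\end{equation}
Let $\cS_2u:=u(\f+\om\beta,x+q)$. It commutes with $\del_x$ and with $Z$, and for $v=\cS_2u$ one has $\rho\,\cS_2\dot u=\dot v-\dot qv_x$. So $F_2(v):=\rho\,\cS_2F_1(\cS_2^{-1}v)$ again has the form \eqref{F}, with
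\[
K_2=\rho\,\cS_2K_1=K+O(\tau),\qquad f_2=\rho\,\cS_2f_1=O(\de^2).
\]
We split the coefficients of its linear part as
\[
\rho(m+\cS_2a_1)=m_++a_2,\qquad\rho\,\cS_2(\la+c+b_1)-\dot q=\la_++c_++b_2,
\]
where
\[
m_+:=m+\avg{g_1},\qquad\la_+:=\la+\avg{g_2},\qquad c_+:=\rho\,\cS_2(c+b_1-\avg{b_1}_x).
\]
This defines $A_+$. We have $\avg{c_+}_x=0$ and $c_+=\cS_2c+O(\de)=c+O(\tau)$. By \eqref{first}, $\rho\,\cS_2a_1=g_1+O(\de\tau)$. The choice of $\beta$ and $q$ then gives
\begin{equation}\label{second}
a_2=Rg_1+O(\de\tau),\qquad b_2=Rg_2 .
\end{equation}

The coefficient $c$ has moved by $O(\tau)$, which is much more than the error $\de$. We compensate by transporting $\Phi$ along with it. Put
\[
\Phi_2:=\cS_2\Phi\cS_2^{-1}=\Phi+O_+(\tau),\qquad D_2:=m_+\del_x^3+\la_+\del_x+Z,\qquad P_2:=\dot\Phi_2+A_+\Phi_2-\Phi_2D_2 .
\]
The entries of $\Phi_2$ are $e^{\ii(j-k)q}\Phi_{jk}(\f+\om\beta)$, so $\dot\Phi_2=\rho\,\cS_2\dot\Phi\cS_2^{-1}+\dot q[\del_x,\Phi_2]$. Comparing with \eqref{P} we get
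\begin{align*}
P_2={}&\cS_2P\cS_2^{-1}+\dot\beta\,\cS_2\dot\Phi\cS_2^{-1}+(m_+-m)[\del_x^3,\Phi_2]\\
&+(\dot q+\la_+-\la)[\del_x,\Phi_2]+\big(\del_x\circ(c_+-\cS_2c)\big)\Phi_2 .
\end{align*}
By \eqref{betaq} and Lemmata \ref{operators} and \ref{subst}, each term is $O_-(\de)$. Thus $P_2=O_-(\de)$.

\subsection{One step of reducibility}

The operator $\Phi_2$ is inverted by a Neumann series, and $\Phi_2^{-1}=O_+(1)$. Let $g_3:=\Phi_2^{-1}P_2=O_-(\de)$. Lemma \ref{homological}(iii) provides $\Psi=O_+(\tau)$ with
\[
\dot\Psi+[D,\Psi]=\avg{g_3}-\Pi g_3 .
\]
Define $\Phi_+:=\Phi_2(\Id+\Psi)=\Phi+O_+(\tau)$ and $Z_+:=Z+\avg{g_3}$, so that $D_+=D_2+\avg{g_3}$. Since $\dot\Phi_2+A_+\Phi_2=\Phi_2(D_2+g_3)$, we obtain
\begin{align*}
P_+&=\Phi_2\big((D_2+g_3)(\Id+\Psi)+\dot\Psi-(\Id+\Psi)D_+\big)\\
&=\Phi_2\big(Rg_3+g_3\Psi-\Psi\avg{g_3}+[D_2-D,\Psi]\big).
\end{align*}
Here $D_2-D=\avg{g_1}\del_x^3+\avg{g_2}\del_x$. By Lemma \ref{operators},
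\begin{equation}\label{third}
P_+=\Phi_2\,Rg_3+O_-(\de\tau).
\end{equation}
In particular $P_+=O_-(\de)$.

\subsection{The Newton correction}

Let $g_4:=\Phi_+^{-1}f_2=O(\de^2)$. By Lemma \ref{homological}(ii) we solve $\dot y+Dy=-\Pi g_4$, and we set $h:=\Phi_+y$. Both $y$ and $h$ are $O(\de^2/r_+)=O(\de\tau)$. Define $F_+(v):=F_2(h+v)$.

By Lemma \ref{subst}, the density $K_2(\f,x,z_0+h,z_1+h_x)$ differs from $K_2$ by $O(\de\tau)$. We call $K_+$ its part of degree at least $3$. Its quadratic part is $O(\de\tau)$, and we absorb it in $a_2,b_2$ by \eqref{quadratic}. Then $F_+$ has the form \eqref{F}, with $K_+=K+O(\tau)$, and \eqref{second} gives
\begin{equation}\label{fourth}
a_+=Rg_1+O(\de\tau),\qquad b_+=Rg_2+O(\de\tau).
\end{equation}
Since $\dot h+A_+h=\Phi_+(\dot y+D_+y)+P_+y$, the new forcing term is
\[
f_+=F_2(h)=\Phi_+Rg_4+\Phi_+(D_+-D)y+P_+y+\del_x^2(a_2h_x)+\del_x(b_2h)+Q_{K_2}(h).
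\]
The last term is $O(\de^2\tau^2)$, because $K_2$ starts at degree $3$. Each of the four middle terms is the product of a factor of size $\de$ and a factor of size $\de\tau$. Hence
\begin{equation}\label{fifth}
f_+=\Phi_+Rg_4+O(\de^2\tau).
\end{equation}

\subsection{Conclusion of the proof}

The map $T:=\cS_2T_1$ has the form \eqref{T} with $\xi=q+\cS_2\alpha=O(\tau)$. All the objects we have introduced are real. They were defined separately for each $\om$, by formulae in which $B$ does not appear. This proves (a).

The increments of $m$, $\la$ and $Z_j$ are at most $C\s^{-C}\de$ in $|\cdot|^{B,r_+}$, uniformly in $j$. They are therefore at most $C\s^{-C}\tau$ in $|\cdot|^{B,1}$. The bounds for $T^{-1}=\cS_1^{-1}J^{-1}\cS_2^{-1}$ follow from Lemma \ref{subst}(i) and (iii), which apply equally with a smaller box and weight. The other bounds in (b) were obtained above.

Finally, $g_1,\dots,g_4$ are defined on $B$, before any subcube is chosen. We apply Lemma \ref{resonant} to each of them, which excludes a subset of $\mathtt C$ of relative measure at most $4\s$. Inserting the resulting bounds in \eqref{third}, \eqref{fourth} and \eqref{fifth} gives (c), if $C_0$ is large enough. \qed

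\section{Proof of Theorem \ref{sharp} and Corollary \ref{weights}}\label{proofsharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\mathtt b_i:=\mathtt a_ie^{\bar sw_i}$. By the second Borel--Cantelli lemma, almost surely $\om_i-1<\mathtt b_i^{1/2}$ for infinitely many $i$. So we can choose $d\in\N$ and $\eta>0$, independent of $\e$, such that
\[
E:=\Big\{\om:\ \min_{i\le d}(\om_i-1)\ge\eta,\quad\sum_{i\le d}\frac{\mathtt b_i}{(\om_i-1)^2}\ge4L\Big\}
\]
has measure larger than $1-\mu$. Suppose that a family as in the statement exists on a set $\cO$. Then $\cO\cap E$ has positive measure. By Fubini's theorem it contains two points $\om,\om'$ such that $\om_i'=\om_i+t$ for $i\le d$ and $\om_i'=\om_i$ for $i>d$, with some $t>0$.

Let $u_i$ and $Q_i$ be the coefficients of $e^{\ii(\f_i+x)}$ in $u$ and in $Q_G(u)$. The equation gives
\[
u_i=\frac{\ii}{\om_i-1}\Big(\frac{\e\mathtt a_i}2+Q_i\Big).
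\]
Since $Q_G$ vanishes to second order, the algebra property and the Cauchy estimates bound $Q_i$ and its Lipschitz constant on $\cO$ by $C\e^2$. Hence, with $C'$ independent of $\e$ and $t$,
\[
L\e t\ge\sum_{i\le d}e^{\bar sw_i}|u_i(\om)-u_i(\om')|\ge\frac{\e t}2\sum_{i\le d}\frac{\mathtt b_i}{(\om_i'-1)^2}-C'\e^2t\ge2L\e t-C'\e^2t .
\]
This is impossible for $\e<L/C'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
Let $S-\bar s>\s_*(w)$. Choose $S'$ with $\bar s<S'<S-\s_*(w)$, and then $p<1/2$ with $\s:=(S-S')p/(1-p)>\s_*(w)$. H\"older's inequality gives
\[
|g|_{S',p}\le\Big(\sum_{\ell,j}e^{-\s(|\ell|_w+|j|)}\Big)^{\frac{1-p}p}|g|_{S,1}.
\]
The sum equals $\coth(\s/2)\prod_i\coth(\s w_i/2)$, which is finite. We apply Theorem \ref{main} with $S'$ in place of $S$, and use $|\cdot|_{\bar s,1}\le|\cdot|_{\bar s,p}$.

Conversely, suppose that $y_i:=e^{-(S-\bar s)w_i}$ is not summable, and let $Y_i:=y_1+\dots+y_i$. By the Abel--Dini theorem, $\sum y_i/Y_i^2<\infty$ and $\sum y_i/Y_i=\infty$. So Theorem \ref{sharp} applies to $\mathtt a_i:=e^{-Sw_i}y_i/Y_i^2$.
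\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{proofsmooth}

We take $f=\sum_{j\ne0}f_j(\f_1)e^{\ii jx}$, with
\[
f_{j}=f_{-j}:=M_j^{-1/2}\sum_{|k|\le5j^3}e^{\ii k\f_1},\qquad j\ge1 .
\]
The integers $M_j$, chosen below, grow faster than any power of $j$, so $f$ is smooth.

Let $u=\sum u_j(\f)e^{\ii jx}\in L^2$ be a solution. Put $\Theta(\f):=\sum_{i\ge2}\mathtt a_i\om_i^{-1}\sin\f_i$, so that $\dot\Theta=a$. Then
\[
(\om\cdot\del_\f-\ii j^3)(e^{\ii j\Theta}u_j)=-e^{\ii j\Theta}f_j .
\]
For $j\ge1$ let $\mu_j$ be the probability measure on $\R$ which assigns to the point $\om\cdot\ell$ the squared modulus of the $\ell$-th Fourier coefficient of $e^{\ii j\Theta}$. As $\Theta$ does not depend on $\f_1$, Parseval's identity gives, for almost every $\om$,
\begin{equation}\label{parseval}
\|u_j\|_{L^2}^2=\frac1{M_j}\sum_{|k|\le5j^3}\int\frac{d\mu_j(y)}{|k\om_1+y-j^3|^2}\ge\int_{|y|\le3j}\frac{d\mu_j(y)}{M_j\,\mathrm{dist}(y-j^3,\om_1\Z)^2}.
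\end{equation}
Since $|\mathrm{Im}\,\Theta(\f\pm\ii\om)|\le2$, we have $\int e^{\pm2y}d\mu_j\le e^{4j}$. Hence $\mu_j(|y|>3j)\le2e^{-2j}$.

The Fej\'er kernel $\sum_{|n|<M_j}(1-|n|/M_j)e^{2\pi\ii n(y-j^3)/\om_1}$ is bounded by $M_j$, and also by the last integrand in \eqref{parseval}. Writing $\widehat\mu_j(t):=\int e^{\ii ty}d\mu_j(y)$, we get
\begin{equation}\label{fejer}
\|u_j\|_{L^2}^2\ge1-2M_je^{-2j}-X_j(\om),\qquad X_j:=\sum_{0<|n|<M_j}|\widehat\mu_j(2\pi n/\om_1)| .
\end{equation}
In terms of the Bessel function $J_0$,
\[
\widehat\mu_j(t)=\int_{\T^\infty}e^{\ii j(\Theta(\f+\om t)-\Theta(\f))}d\f=\prod_{i\ge2}J_0\big(2j\mathtt a_i\om_i^{-1}\sin(\om_it/2)\big).
\]
We use $|J_0(y)|\le\min(1,|y|^{-1/2})$, and $\int_1^2|\sin(\om_it/2)|^{-1/2}d\om_i\le C$ for $|t|\ge\pi$. Integrating first in $\om_2,\om_3,\dots$ we find
\[
\int X_j\,d\PP\le2M_j\eta_j,\qquad\eta_j:=\prod_{i=2}^{j+1}\min\big(1,C(j\mathtt a_i)^{-1/2}\big).
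\]
All the $\mathtt a_i$ are positive, so $\eta_j$ decays faster than any power of $j$. Choose $M_j:=\lceil\min(\eta_j^{-1/2},e^j)\rceil$, which does not depend on $\om$. Then $X_j\to0$ in $L^1(\PP)$, hence almost surely along a subsequence. By \eqref{fejer}, for almost every $\om$ a solution would satisfy $\limsup_j\|u_j\|_{L^2}\ge1$. This contradicts $u\in L^2$. \qed

\appendix
\section{Technical Lemmata}

Here $B\subseteq[0,3]^\N$ is a box or a single point, $r\le1$, and $0<\s\le s$. Constants depend only on $p$. We write $X:=(\om\cdot\del_\f,\del_x,\del_{z_0},\del_{z_1})$.

\begin{lemma}[Products and derivatives]\label{algebra}
One has $\|gh\|_s\le\|g\|_s\|h\|_s$, and $\|X^kg\|_{s-\s}\le k!\,(16/\s)^{|k|}\|g\|_s$ for $k\in\N_0^4$.
\end{lemma}

\begin{proof}
The first bound follows from $(\sum y_i)^p\le\sum y_i^p$ and the submultiplicativity of the weights. For the second, note that $|\om\cdot\ell|^{B,r}\le4|\ell|_w$. So $X^k$ multiplies the norm of a coefficient by at most $(4y)^{|k|}$, where $y=|\ell|_w+|j|+|\nu|$, and does not increase its weight. We conclude by $y^ne^{-\s y}\le n!\,\s^{-n}$ and $|k|!\le4^{|k|}k!$.
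\end{proof}

In particular $1+g$ is inverted by a Neumann series when $\|g\|_s\le1/2$, and $\|(1+g)^{-1}-1\|_s\le C\|g\|_s$. By the next lemma the same holds for operators in the norm $\|\cdot\|_{s,+}$.

\begin{lemma}[Operators]\label{operators}
Let $g$ and $c$ be functions of $(\f,x)$ with zero $x$-average. Then
\begin{enumerate}
\item[(i)] $\|\Phi P\|_{s,\pm},\ \|P\Phi\|_{s,\pm}\le\|\Phi\|_{s,+}\|P\|_{s,\pm}$;
\item[(ii)] $\|\Phi g\|_s\le\|\Phi\|_{s,+}\|g\|_s$ and $\|Pg\|_{s-\s}\le\s^{-1}\|P\|_{s,-}\|g\|_s$;
\item[(iii)] $\|\del_x\circ c\|_{s,-}\le\|c\|_s$;
\item[(iv)] $\|\dot\Phi\|_{s-\s,-},\ \|[\del_x,\Phi]\|_{s-\s,-},\ \|[\del_x^3,\Phi]\|_{s-\s,-}\le4\s^{-1}\|\Phi\|_{s,+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $W(j,k)\le W(j,l)W(l,k)$. This is trivial if two of the indices coincide. Otherwise it follows from $|j|\le W(j,l)$ and $|k|\le W(l,k)$. By symmetry, $W(j,k)^{-1}\le W(j,l)W(l,k)^{-1}$ as well. So (i) reduces to the convolution inequality in the indices $(\ell,d)$ used in Lemma \ref{algebra}.

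The same is true of (ii), since $1\le W(j,k)\le|j-k|+|k|$. The entries of $\del_x\circ c$ are $\ii jc_{j-k}$ and vanish for $j=k$, which gives (iii). For (iv) we use $|\om\cdot\ell|^{B,r}\le4|\ell|_w$ and $|j-k|\le|j^3-k^3|\le3|j-k|W(j,k)^2$.
\end{proof}

Given real functions $\zeta=(\zeta_1,\dots,\zeta_4)$ of $(\f,x,z)$, we write $\|\zeta\|_s:=\max_i\|\zeta_i\|_s$ and
\[
\cS_\zeta g:=g(\f+\om\zeta_1,\ x+\zeta_2,\ z_0+\zeta_3,\ z_1+\zeta_4).
\]

\begin{lemma}[Substitutions]\label{subst}
Let $\|\zeta\|_{s-\s},\|\zeta'\|_{s-\s}\le\s/32$.
\begin{enumerate}
\item[(i)] One has $\|\cS_\zeta g-\cS_{\zeta'}g\|_{s-\s}\le C\s^{-1}\|\zeta-\zeta'\|_{s-\s}\|g\|_s$. In particular $\|\cS_\zeta g\|_{s-\s}\le C\|g\|_s$.
\item[(ii)] If $\zeta=(\beta(\f),q(\f),0,0)$, then $\cS_\zeta P=P^\zeta\cS_\zeta$, where $P^\zeta_{jk}:=e^{\ii(j-k)q}P_{jk}(\f+\om\beta)$, and $\|P^\zeta-P\|_{s-\s,\pm}\le C\s^{-1}\|\zeta\|_{s-\s}\|P\|_{s,\pm}$.
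\item[(iii)] If $\zeta=(\zeta_1(\f),\zeta_2(\f,x),0,0)$, $2\s\le s$, and $\s^{-1}\|\zeta\|_s$ is small enough, then $\cS_\zeta^{-1}=\cS_{\tilde\zeta}$ for some $\tilde\zeta$ of the same form, with $\|\tilde\zeta\|_{s-\s}\le C\|\zeta\|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding each monomial of $g$ gives $\cS_\zeta g=\sum_k\zeta^kX^kg/k!$, and the double series converges absolutely by Lemma \ref{algebra}. The difference $\zeta^k-\zeta'^k$ is a sum of $|k|$ terms, each of norm at most $(\s/32)^{|k|-1}\|\zeta-\zeta'\|_{s-\s}$. Hence
\[
\|\cS_\zeta g-\cS_{\zeta'}g\|_{s-\s}^p\le\big(32\s^{-1}\|\zeta-\zeta'\|_{s-\s}\|g\|_s\big)^p\sum_{k\in\N_0^4}|k|\,2^{-p|k|},
\]
which is (i).

For (ii) we use the same series, with $\del_x$ replaced by multiplication of the entries by $\ii(j-k)$. The derivative bounds of Lemma \ref{algebra} hold for both operator norms, with the same proof.

For (iii), by (i) the map $\tilde\zeta\mapsto-\cS_{\tilde\zeta}\zeta$ is a contraction of the ball $\|\tilde\zeta\|_{s-\s}\le\s/32$. Its fixed point satisfies the stated bound, and the change of variables defined by $\tilde\zeta$ is a right inverse of the one defined by $\zeta$. The same argument applied to $\tilde\zeta$ shows that this right inverse is onto. It is therefore a two-sided inverse.
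\end{proof}

\end{document}
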